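\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for Baker wandering domains]{An elementary proof of the Rippon--Stallard criterion for Baker wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 30D05, 37F10}

\begin{abstract}
Rippon and Stallard proved that, for a transcendental meromorphic function with finitely many poles, a wandering domain whose orbit contains infinitely many multiply connected components is a Baker wandering domain. We give a short proof which needs no result from iteration theory except the complete invariance of the Fatou set. Its main step treats the poles and the point at infinity in the same way. We also show that the number of times an orbit of wandering domains passes from a multiply connected component to a simply connected one is at most the number of distinct poles.
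\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\hat{\C}$ be a transcendental meromorphic function, with iterates $f^n$, $n\ge 0$. A point of $\C$ belongs to the {\it Fatou set} $F(f)$ if it has a neighbourhood on which all the iterates are defined and form a normal family. The {\it Julia set} is $J(f)=\hat{\C}\setminus F(f)$, so it contains $\infty$ and the poles of $f$. The Fatou set is completely invariant: for $z\in\C$, we have $z\in F(f)$ exactly when $f(z)\in F(f)$. See [\ref{wB93}] for background.

Given a component $U$ of $F(f)$, write $U_n$ for the component containing $f^n(U)$. If the $U_n$ are pairwise disjoint, then $U$ is a {\it wandering domain}. It is a {\it Baker wandering domain} if, in addition, $\dist(0,U_n)\to\infty$ and, for all large $n$, the domain $U_n$ is bounded, is multiply connected and surrounds $0$. The last condition means that $0$ lies in a bounded component of $\hat{\C}\setminus U_n$.

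Baker showed that every multiply connected Fatou component of a transcendental entire function is of this type; see [\ref{iB75}] and [\ref{iB84}]. A single pole is enough to make this false, even for wandering domains [\ref{RS08}, Example~2]. Rippon and Stallard found the following substitute [\ref{RS08}, Theorem~1]. Here $M_F$ is the class of transcendental meromorphic functions with finitely many poles, possibly none, and $\sing(f^{-1})$ is the set of critical values and finite asymptotic values of $f$.

\begin{theorem}\label{BWD}
Suppose that $f\in M_F$ has a multiply connected wandering domain~$U$.
\begin{itemize}
\item[(a)]
For $U$ to be a Baker wandering domain, it is necessary and sufficient that $U_n$ be multiply connected for infinitely many $n$.
\item[(b)]
If none of the components $U_n$, $n\ge1$, meets $\sing(f^{-1})$, then every $U_n$ is multiply connected, and hence $U$ is a Baker wandering domain.
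\end{itemize}
\end{theorem}

{\it Remark}\quad As reported in [\ref{RS08}], Qiu and Wu [\ref{QW06}] obtained a result close to part~(a), assuming that all the $U_n$ are multiply connected. The only earlier proof of the full statement known to us is the original one, to which the recent survey [\ref{DN26}, Theorem~2.8] also refers.

That proof has three cases. Entire functions are covered by Baker's theorem above, and functions with one pole, which is an omitted value, by a theorem of Baker on the punctured plane [\ref{iB87}]. For the remaining functions, the density of prepoles in $J(f)$ [\ref{BKL2}] is used to produce curves in the $U_n$ which surround large discs. The conclusion then comes from a further theorem, that a Fatou component containing such a curve is a Baker wandering domain; see [\ref{RS05}, Theorem~3] and its proof, and also [\ref{BRS08}, Theorem~5.2].

In Section~2 we prove Theorem~\ref{BWD} for all $f\in M_F$ at once, without any of these four results. We do not need the theorems of Picard or Montel, or any estimate for the growth of $f$.

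The idea is as follows. The forward images of a loop in $U$ become small in the spherical metric, so each of them has a `small side'. We show that if the small side of one image contains a pole {\it or the point $\infty$}, then the small side of the next contains~$\infty$. The only property of these points that we use is that they are isolated singularities near which $f$ is unbounded. Since the conclusion is a special case of the hypothesis, this one statement both produces a loop round $\infty$ and keeps all later images there.

Several ingredients are not new. Small sides are used in Baker's reduction of Sullivan's theorem to the simply connected case; see [\ref{aB91}, Section~8.2], and [\ref{DPU26}, Lemma~4.2] for a similar argument for meromorphic functions, away from the poles and $\infty$. The passage from a small loop round a pole to a large loop appears in [\ref{RS08}, Lemma~3], which draws on [\ref{gS91}, Lemma~3.3]. Our Lemma~\ref{count} is a counting version of the ring domain argument in [\ref{RS08}, Section~2], and part~(b) is deduced from part~(a) by the usual covering argument, as it is there.

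The counting also gives the following bound, which is proved in Section~3.

\begin{theorem}\label{drops}
Suppose that $f\in M_F$ has $p$ distinct poles and a wandering domain~$U$. Then there are at most $p$ values of $n$ for which $U_n$ is multiply connected and $U_{n+1}$ is simply connected.
\end{theorem}

For $p=1$, this bound is attained by the function in [\ref{RS08}, Example~2].

\section{Proof of Theorem~\ref{BWD}}

In this section $f\in M_F$ has $p\ge0$ distinct poles and $U$ is a wandering domain of~$f$. Closures and boundaries are taken in $\hat{\C}$, and $\diam$ denotes spherical diameter.

For a continuum $K\subset\C$, let $\wt K$ be the union of $K$ and the bounded components of its complement. Then $\wt K$ is a continuum and $\partial\wt K\subset K$. If $K$ lies in a component $V$ of $F(f)$, then we call $K$ {\it essential} when $\wt K$ meets $J(f)$. Since $\wt K$ is connected and $\partial V\subset J(f)$,
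\begin{equation}\label{ess}
K\text{ is essential}\iff \wt K\not\subset V\iff \wt K\cap\partial V\ne\emptyset.
\end{equation}
A multiply connected component $V$ contains a closed curve with non-zero winding number about some point outside $V$, so it contains an essential continuum.

We use the following case of Janiszewski's theorem [\ref{cP92}, Section~1.1]: if two points of $\hat{\C}$ are separated by neither of two disjoint compact sets, then they are not separated by the union of these sets. It gives a convenient form of the maximum principle.

\begin{lemma}\label{max}
Let $A\subset\C$ be a bounded set containing no pole of $f$. Suppose that $f(\partial A)\subset X_1\cup\cdots\cup X_s$, where the $X_j$ are pairwise disjoint continua in $\C$. Then
\[f(A)\subset\wt{X_1}\cup\cdots\cup\wt{X_s}.\]
\end{lemma}

\begin{proof}
Let $W$ be the component of $\hat{\C}\setminus\bigcup X_j$ which contains $\infty$. The set
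\[W\cap f(\overline A)=W\cap f(\Int A)\]
is both closed and open in $W$, and it omits $\infty$, so it is empty. By Janiszewski's theorem and induction, $W$ contains every point outside $\bigcup\wt{X_j}$.
\end{proof}

The next lemma shows that, from some point of the orbit onwards, essential continua have essential images.

\begin{lemma}\label{count}
At most $p$ of the components $U_n$ contain an essential continuum whose image under $f$ is not essential.
\end{lemma}

\begin{proof}
Let $L_1,\ldots,L_s$ be such continua, lying in distinct members $V_1,\ldots,V_s$ of the sequence $(U_n)$. Number them so that $r_i=\max\{|z|:z\in L_i\}$ is non-decreasing. The sets
\[A_i=\wt{L_i}\setminus\bigcup_{j<i}\wt{L_j},\quad i=1,\ldots,s,\]
are pairwise disjoint, so it is enough to show that each contains a pole.

By \eqref{ess}, there is a point $z_i\in\wt{L_i}\cap\partial V_i$. For $j<i$, the connected set $\overline{V_i}$ does not meet $L_j$ and contains points of modulus greater than $r_i\ge r_j$, so it does not meet $\wt{L_j}$. Hence $z_i\in A_i\cap J(f)$.

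Now $\partial A_i\subset L_1\cup\cdots\cup L_i$, and the continua $f(L_j)$ are pairwise disjoint because $U$ is wandering. If $A_i$ contained no pole, then Lemma~\ref{max} would give
\[f(z_i)\in\wt{f(L_1)}\cup\cdots\cup\wt{f(L_i)}\subset F(f),\]
contrary to complete invariance.
\end{proof}

We now define the small sides. Let $K\subset U$ be a continuum and put $K_n=f^n(K)$. Every limit function of $(f^n)$ in $U$ is constant. This is well known: by Hurwitz's theorem, a value of a non-constant limit function would lie in infinitely many of the disjoint sets $U_n$. By normality, it follows that $\diam K_n\to0$.

For large $n$ we can therefore choose closed spherical discs $D_n\supset K_n$ such that $\diam D_n\to0$. One component of $\hat{\C}\setminus K_n$ contains $\hat{\C}\setminus D_n$. The complement of this component is the {\it small side} $H_n$ of $K_n$. We have $H_n\subset D_n$, and
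\begin{equation}\label{small}
\partial H_n\subset K_n\subset H_n,\qquad \diam H_n\to0\ \text{ as }n\to\infty,
\end{equation}
\begin{equation}\label{same}
H_n=\wt{K_n}\quad\text{whenever }\infty\notin H_n.
\end{equation}

Let $S$ be the finite set consisting of $\infty$ and the poles of $f$.

\begin{lemma}\label{key}
For all large $n$, if $H_n$ meets $S$, then $\infty\in H_{n+1}$.
\end{lemma}

\begin{proof}
Since $S$ is finite, it is enough to consider one point $q\in S$. Take a closed spherical disc $\Delta$ with centre $q$ which contains no other point of $S$, and put
\[M=\max_{z\in\partial\Delta}|f(z)|,\qquad X=\{w:|w|\le M\}.\]
As $q$ is a pole or an isolated essential singularity, $f$ is unbounded near $q$. So there is a closed disc $B\subset\Delta\setminus\{q\}$ on which $|f|>M+1$. Choose $\eps>0$ less than each of
\begin{itemize}
\item[(i)] the spherical distance from $q$ to $B$;
\item[(ii)] the spherical distance from $X$ to $\{w:|w|\ge M+1\}$;
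\item[(iii)] $\diam f(B)$.
\end{itemize}
Let $n$ be so large that $H_n$ and $H_{n+1}$ have diameter less than $\eps$, and suppose that $q\in H_n$.

Put $A=\Delta\setminus H_n$. Since $q\notin K_n$, the point $q$ is interior to $H_n$, so $\overline A$ is a compact subset of $\C$ containing no pole. Also $B\subset A$, by~(i), and
\[f(\partial A)\subset f(\partial\Delta)\cup f(K_n)\subset X\cup K_{n+1}.\]
By the maximum principle, $f(\partial A)$ contains a point of modulus greater than $M+1$. This point lies in $K_{n+1}$, so $K_{n+1}$ is disjoint from $X$, by~(ii). Lemma~\ref{max} now gives $f(A)\subset X\cup\wt{K_{n+1}}$, and hence $f(B)\subset\wt{K_{n+1}}$. But $f(B)\not\subset H_{n+1}$, by~(iii). Thus $H_{n+1}\ne\wt{K_{n+1}}$, and so $\infty\in H_{n+1}$, by \eqref{same}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BWD}(a)]
Necessity is part of the definition. Suppose then that infinitely many $U_n$ are multiply connected. By Lemma~\ref{count}, some $U_m$ contains an essential continuum $K$ all of whose forward images are essential. The conclusion concerns only large $n$, so we may replace $U$ by $U_m$ and define $K_n$ and $H_n$ as above.

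We claim that $H_n$ meets $S$ for infinitely many $n$. Otherwise there exists $N$ such that, for $n\ge N$, the set $H_n$ equals $\wt{K_n}$ and contains no pole. Lemma~\ref{max} then gives
\[f(H_n)\subset H_{n+1},\quad\text{for }n\ge N.\]
So all the iterates $f^k$ are analytic in $\Int H_N$, and they form a normal family there because $\diam f^k(H_N)\to0$. Since also $\partial H_N\subset K_N\subset F(f)$, we obtain $\wt{K_N}=H_N\subset F(f)$. This is impossible as $K_N$ is essential, and the claim follows.

Since $\infty\in S$, the claim and repeated use of Lemma~\ref{key} show that $\infty\in H_n$ for all large $n$. By \eqref{small}, these sets $H_n$ are neighbourhoods of $\infty$ which shrink to $\infty$. If $m\ne n$, then the connected set $U_m$ does not meet $\partial H_n\subset U_n$, so
\[U_m\cap H_n=\emptyset\quad\text{or}\quad U_m\subset H_n.\]
For fixed $m$ and large $n$ the first alternative holds, because $\diam H_n<\diam U_m$. Hence each $U_m$ is bounded. For each fixed large $n$ and all sufficiently large $m$ the second holds, because $K_m\subset H_m\subset H_n$. Hence $\dist(0,U_m)\to\infty$.

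Finally, for large $m$ we have $0\notin U_m\cup H_m$ and $\infty\in \Int H_m$, so $0$ is separated from $\infty$ by the compact set $K_m\subset U_m$. Thus $U_m$ is multiply connected and surrounds~$0$. Therefore $U$ is a Baker wandering domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BWD}(b)]
Suppose that $U_{n+1}$ is simply connected for some $n\ge0$, and take $z_0\in U_n$. Since $U_{n+1}$ contains no critical value, there is a branch $g$ of $f^{-1}$ near $f(z_0)$ with $g(f(z_0))=z_0$. The continuation of an inverse branch along a path can fail only at a critical or asymptotic value; see [\ref{wB93}, Section~4.3]. By the monodromy theorem, $g$ therefore extends to the whole of $U_{n+1}$.

Complete invariance gives $g(U_{n+1})\subset U_n$, and the identity theorem gives $g(f(z))=z$ for $z\in U_n$. Hence $f:U_n\to U_{n+1}$ is a conformal bijection, and $U_n$ is simply connected too. As $U_0$ is multiply connected, it follows by induction that every $U_n$ is multiply connected, and part~(a) applies.
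\end{proof}

\section{Proof of Theorem~\ref{drops}}

Suppose that $U_n$ is multiply connected and $U_{n+1}$ is simply connected, and take an essential continuum $K\subset U_n$. The set $\hat{\C}\setminus U_{n+1}$ is connected, contains $\infty$ and does not meet $f(K)$. Hence $\wt{f(K)}\subset U_{n+1}$, so $f(K)$ is not essential. By Lemma~\ref{count}, this can happen for at most $p$ values of $n$. \qed

\section{References}
\begin{enumerate}

\item\label{iB75} I.N. Baker, The domains of normality of an entire function, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.}, 1 (1975), 277--283.

\item\label{iB84} I.N. Baker, Wandering domains in the iteration of entire functions, {\it Proc. London Math. Soc.} (3), 49 (1984), 563--576.

\item\label{iB87} I.N. Baker, Wandering domains for maps of the punctured plane, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.}, 12 (1987), 191--198.

\item\label{BKL2} I.N. Baker, J. Kotus and L{\"u} Yinian, Iterates of meromorphic functions I, {\it Ergodic Theory Dynam. Systems}, 11 (1991), 241--248.

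\item\label{aB91} A.F. Beardon, {\it Iteration of rational functions}, Springer, 1991.

\item\label{wB93} W. Bergweiler, Iteration of meromorphic functions, {\it Bull. Amer. Math. Soc.}, 29 (1993), 151--188.

\item\label{BRS08} W. Bergweiler, P.J. Rippon and G.M. Stallard, Dynamics of meromorphic functions with direct or logarithmic singularities, {\it Proc. London Math. Soc.} (3), 97 (2008), 368--400.

\item\label{DN26} S. Das and T. Nayak, A survey of Baker wandering domains, preprint, 2026, arXiv:2604.08264.

\item\label{DPU26} K. Drach, L. Pardo-Sim{\'o}n and B. U{\v c}akar, Bounded-orbit wandering domains do not exist, preprint, 2026, arXiv:2609.30103.

\item\label{cP92} Ch. Pommerenke, {\it Boundary behaviour of conformal maps}, Springer, 1992.

\item\label{QW06} L. Qiu and S. Wu, Weakly repelling fixed points and multiply-connected wandering domains of meromorphic functions, {\it Sci. China Ser. A}, 49 (2006), 267--276.

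\item\label{RS05} P.J. Rippon and G.M. Stallard, Escaping points of meromorphic functions with a finite number of poles, {\it J. Anal. Math.}, 96 (2005), 225--245.

\item\label{RS08} P.J. Rippon and G.M. Stallard, On multiply connected wandering domains of meromorphic functions, {\it J. London Math. Soc.} (2), 77 (2008), 405--423, arXiv:0711.2582.

\item\label{gS91} G.M. Stallard, A class of meromorphic functions with no wandering domains, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.}, 16 (1991), 211--226.

\end{enumerate}

\end{document}
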